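\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\W}{{\mathbb W}}
\newcommand{\bL}{{\mathbb L}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fu}{{\mathfrak u}}
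\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\rO}{\operatorname{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subset}
\newcommand{\ov}{\overline}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\bs}{\backslash}
\newcommand{\eps}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Theta-lifting for a curve over a finite Gorenstein ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a curve over a finite local Gorenstein ring which is not a field, such as
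$\mathbb Z/p^n$ or $\mathbb F_q[\eps]/(\eps^n)$ with $n\ge2$. We prove that, in odd residue
characteristic, every strongly cuspidal function for $\Sp_{2r}$ over the adeles of $C$ is a sum of
theta series in $2r$ variables. In residue characteristic $2$ the optimal number is $2r+2$.
We also find the kernel of the lifting and prove Howe duality with equality of multiplicities.
For $\SL_2$ over the dual numbers, the surjectivity is due to Kazhdan and Polishchuk.
Finally, for $\SL_2$ over a principal ring of odd residue characteristic, we determine exactly which
new cuspidal functions come from double coverings, and obtain the remaining ones from ternary theta series.
\end{abstract}

\maketitle

\section{Introduction}

For a curve $C_0$ over a finite field $k$, theta-lifting attaches cusp forms on $\SL_2$ to characters of the
norm one torus of a double covering of $C_0$. In general only a small part of the cuspidal spectrum is
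obtained in this way. Kazhdan and Polishchuk found that the situation changes when $C_0$ is thickened to a
curve $C$ over $k[\eps]/(\eps^2)$: if the characteristic is odd, then every strongly cuspidal function
for $\SL_2$ is a sum of theta series associated with double coverings of $C$
(see \cite[Rem.\ 2.2 and Thm.\ 4.23]{KP}). The interest in such curves comes from the theory of Hecke
operators for curves over local fields \cite{BKPW}, which involves all the finite quotients of the ring of integers.

In this paper $C$ is a smooth proper curve over an arbitrary finite local Gorenstein ring $(A,\fm)$ which is
not a field. Its length and its residue characteristic $p$ are arbitrary, and it need not contain a field.
We replace $\SL_2$ by $G=\Sp_{2r}$.

Let $F$ be the local ring of the generic point of $C$, let $F_0$ be its residue field, and let $\A$ be the ring of adeles
of $C$. We denote by $\cS$ the space of locally constant functions with compact support on $G(F)\bs G(\A)$.
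As in \cite{BKP}, Fourier expansion along the smallest congruence subgroup gives a decomposition
$\cS=\bigoplus_\Om\cS_\Om$. Here $\Om$ runs through the $G(F_0)$-orbits of quadratic forms on $F_0^{2r}$,
and the strongly cuspidal functions correspond to the elliptic orbits.
A nondegenerate quadratic form of even rank on a free $F$-module $V$, with orthogonal group $H$, gives a Weil representation
$\cF$ of $G(\A)\times H(\A)$ and a theta-lifting operator $\kappa$ from $\cF$ to functions on $G(F)\bs G(\A)$.

The operator $\kappa$ factors through the coinvariants $\cF_{H(F)}$, which decompose according to the orbits
of bivectors in $V_0=V/\fm V$. Let $\cF^{\max}$ be the sum of the components with bivectors of the
maximal possible rank $2r$. Our main result (Theorem \ref{main-thm}) is that $\kappa$ is an isomorphism
$$\cF^{\max}\xrightarrow{\ \sim\ }\bigoplus_{\Om\hookrightarrow V_0}\cS_\Om,$$
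where the sum is over the orbits of forms that embed isometrically into $V_0$.

It follows that for $p\ne2$ all strongly cuspidal functions are sums of theta series of forms of rank $2r$.
For $p=2$ this is false, already for $\SL_2$, but it becomes true with rank $2r+2$.
Both numbers are optimal (Theorem \ref{scusp-thm}). For $V$ of rank $2r$ we prove that theta-lifting is a
bijection between the irreducible constituents of the elliptic parts for $H$ and for $G$, and that it preserves
multiplicities (Theorem \ref{Howe-thm}). For $\SL_2$ and $p\ne 2$ this gives an explicit multiplicity free
decomposition of the strongly cuspidal functions (Corollary \ref{SL2-cor}).

It is natural to ask whether the word ``strongly'' can be removed. We answer this for $G=\SL_2$,
$p\ne2$ and a principal ring $A$ of length $n$, allowing double coverings with a non-reduced special fiber.
The cuspidal functions orthogonal to those coming from $A/\fm^{n-1}$ form a sum of nonzero subspaces
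$\cC_0,\dots,\cC_{n-1}$. The space $\cC_0$ consists of the strongly cuspidal functions, and in general the
index is the order of vanishing of a discriminant along $C_0$. We show that such a function comes from double
coverings if and only if it lies in the sum of the $\cC_j$ with $j$ even, and that for odd $j$ the space $\cC_j$ is
spanned by ternary theta series (Theorem \ref{cusp-thm}). We do not have the analogous classification for $p=2$,
for non-principal rings, or for $r>1$, and we do not discuss Hecke eigenvalues.

The starting point of our proof is the argument of \cite{KP}, which identifies the functions on a quadric with
an induced representation. That quadric is a fiber of a moment map, and the use of moment maps to describe theta
correspondence is familiar for $p$-adic groups (see \cite{LM}). For a general $A$ the Weil representation has no
invariant polarization, and a classical Weil representation over $C_0$ appears in the fibers. We deal with it by
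restricting theta functions to an adelic subtorus. Building the Weil representation from an ideal of square zero
is standard for finite symplectic groups \cite{CMS}. Representations of $\SL_2(\mathbb Z/p^n)$ were constructed
from binary quadratic modules in \cite{Kl,Ta,NW}, and the subgroups used in Sec.\ \ref{cusp-sec} are modeled
on those of Shalika \cite{Sh}; see also \cite{BK} for a local theory over power series rings.
Theta series for modules over truncated polynomial rings occur in the work on loop groups \cite{GZ,LZ}.
For square-zero extensions, Wong \cite{Wong} describes the strongly cuspidal functions for split reductive
groups, and Lemmas \ref{ell-lem}(i) and \ref{adm-lem} below are versions of results of \cite{BKP,Wong}.

Sec.\ \ref{setup-sec} contains the orbit decomposition in our generality, and Sec.\ \ref{Weil-sec} the
construction of the Weil representation. The main theorem is proved in Sec.\ \ref{image-sec}, and Howe duality in
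Sec.\ \ref{Howe-sec}. Cuspidal functions for $\SL_2$ that are not strongly cuspidal are the subject of Sec.\ \ref{cusp-sec}.

\medskip

\noindent{\it Convention.}
The subscript $0$ denotes reduction modulo $\fm$, and $C_0$ is assumed to be geometrically connected.
For an ideal $\fa\sub A$ we write $F/\fa$ and $\A/\fa$ for $F/\fa F$ and $\A/\fa\A$.
We put $[G]=G(F)\bs G(\A)$, and similarly for other groups. Compact induction is denoted by $\ind$.

\section{Cuspidal functions for curves over finite rings}\label{setup-sec}

\subsection{Adeles and duality}

Let $k=A/\fm$, and let $\si$ be a generator of the socle of $A$. We write $\fa^\perp$ for the annihilator of an
ideal $\fa$, so that $\fa^{\perp\perp}=\fa$. The ring $F$ is Artinian, local and Gorenstein, with maximal ideal
$\fm F$. The ring $\A$ is the restricted product, over the closed points $x$, of the total rings of fractions $F_x$ of the
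completed local rings of $C$. Its reduction $\A_0$ is the ring of adeles of $F_0=k(C_0)$.

For a finitely generated $F$-module $N$ we put $N^*=\Hom_F(N,F)$ and $N(\A)=N\ot_F\A$. The latter is the group of
adeles of any coherent sheaf with generic stalk $N$, and it is an exact functor of $N$ with values in totally
disconnected locally compact groups. By induction on the length, $N$ is discrete in $N(\A)$ and $[N]=N(\A)/N$ is compact.
We fix a character $\psi$ of $\A/F$ which is nontrivial on the closed subgroup $\si\A/\si F\simeq\A_0/F_0$,
and we denote by $\psi_0$ the resulting character of $\A_0/F_0$.

\begin{lemma}\label{dual-lem}
The pairing $(y,\phi)\mapsto\psi(\phi(y))$ identifies $N^*(\A)$ with the Pontryagin dual of $N(\A)$,
and $N^*$ with the dual of $[N]$.
\end{lemma}

\begin{proof}
For $N=F_0$ this is the self-duality of $\A_0$. Since $N\mapsto N^*$ is exact, the general case follows by
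induction on the length.
\end{proof}

We use the language of $l$-sheaves \cite{BZ}; sections are always compactly supported.
Recall that restriction of sections to a closed subset is surjective.

\begin{lemma}\label{coinv-lem}
Suppose that a group $\Ga$ acts on the sections of an $l$-sheaf over $Z$ by multiplication by locally constant
functions $\chi_\ga$. Then the $\Ga$-coinvariants are the sections over the closed subset where all $\chi_\ga$ are equal to $1$.
\end{lemma}

\begin{proof}
A section vanishing on this subset is a finite sum of sections, on the support of each of which
some $\chi_\ga$ is a constant different from $1$.
\end{proof}

We fix an ideal $I\sub A$ which is maximal among the ideals of square zero, and put $J=I^\perp$.

\begin{lemma}\label{IJ-lem}
One has $\si\in I\sub J\sub\fm$ and $\fm J\sub I$. Multiplication induces a perfect symmetric pairing on the
$k$-space $J/I$ with values in $k\si$.
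\end{lemma}

\begin{proof}
Since $A$ is not a field, $I+(\si)$ has square zero. Hence $\si\in I$ and $J\sub\fm$.
Let $i$ be minimal with $\fm^iJ\sub I$. If $i\ge2$, then $(\fm^{i-1}J)^2\sub(\fm^iJ)J=0$, so $I+\fm^{i-1}J$ has
square zero, contrary to the maximality of $I$. The last assertion follows from $\fm J^2=0$ and $J^\perp=I$.
\end{proof}

\subsection{Orbit decomposition}\label{orbit-sec}

In this subsection $G$ is either the symplectic or the orthogonal group of a nondegenerate form on a free $F$-module.
It is a smooth group scheme, with Lie algebra $\fg$. For $\fa\sub\fm$ let $G(\fa\A)$ and $G(\fa F)$ be the
kernels of reduction modulo $\fa$. The quotient $G(\fa F)\bs G(\fa\A)$ is compact. If $\fa^2=0$, then it is a
commutative group, and by Lemma \ref{dual-lem} its characters are
$$\psi_\eta(1+Z)=\psi(\lan\eta,Z\ran),\qquad\eta\in\fg^*(F/\fa^\perp).$$
Thus, for a smooth representation $\cV$ of $G(\A)$,
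\begin{equation}\label{coinv-dec-eq}
\cV_{G(\fa F)}=\bigoplus_\eta\cV_\eta,
\end{equation}
where $\cV_\eta$ is the largest quotient of $\cV$ on which $G(\fa\A)$ acts by $\psi_\eta$.
The group $G(F)$ permutes the summands. Taking $\fa=(\si)$ we get a decomposition
$\cV_{G(F)}=\bigoplus_\Om\cV_{G(F),\Om}$ over the $G(F_0)$-orbits $\Om\sub\fg^*(F_0)$.

Similarly, a locally constant function $f$ on $[G]$ has Fourier coefficients
$$f_\eta(g)=\int_{G(\si F)\bs G(\si\A)}f(ug)\psi_\eta(u)^{-1}du,\qquad\eta\in\fg^*(F_0).$$
The space $\cS([G])$ of locally constant functions with compact support is the orthogonal direct sum of the
subrepresentations $\cS([G])_\Om=\{f: f_\eta=0\text{ for }\eta\notin\Om\}$ (cf.\ \cite[Sec.\ 3]{BKP}).
All of them are nonzero, because $f$ can be prescribed on the compact set $G(\si F)\bs G(\si\A)$.

We need a finer description, coming from $\fa=I$. Since $IJ=0$, the groups $G(I\A)$ and $G(J\A)$ commute.
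For $\eta\in\fg^*(F/J)$ extend $\psi_\eta$ trivially to $G(JF)$, and put
$$\cP_\eta=\ind_{G(JF)G(I\A)}^{G(\A)}\psi_\eta .$$
The stabilizer $\Ga_\eta\sub G(F/J)$ of $\eta$ acts on $\cP_\eta$ by left translations.

\begin{lemma}\label{Poinc-lem}
The map $\phi\mapsto\sum_{\ga\in G(F/J)}\phi(\ga g)$ induces an isomorphism
$\bigoplus_\eta(\cP_\eta)_{\Ga_\eta}\simeq\cS([G])_\Om$, where $\eta$ runs through representatives of the
$G(F/J)$-orbits with reduction $\Om$.
\end{lemma}

\begin{proof}
The discrete group $G(F/J)$ acts freely and properly on $G(JF)\bs G(\A)$. So the summation identifies
$\cS([G])$ with the coinvariants of $\cS(G(JF)\bs G(\A))=\bigoplus_\eta\cP_\eta$.
\end{proof}

\subsection{Strongly cuspidal functions}

From now on $G=\Sp(W)$, where $(W,\om)$ is free over $F$ with a symplectic basis $e_1,\dots,e_r,f_1,\dots,f_r$,
and $\cS=\cS([G])$. Put $\Pi=\sum(e_i\ot f_i-f_i\ot e_i)$. The map $Z\mapsto-(Z\ot1)\Pi$ identifies $\fg$ with the
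symmetric tensors in $W\ot W$. Hence, in any characteristic, $\fg^*$ is the module of quadratic forms on $W$, with
\begin{equation}\label{pair-eq}
\lan\eta,Z\ran=\sum_i\big(\beta(Zf_i,e_i)-\beta(Ze_i,f_i)\big)
\end{equation}
for any bilinear form $\beta$ such that $\beta(y,y)=\eta(y)$. For $\eta\in\fg^*(F_0)$ we define an operator $T$ on $W_0$ by
$$\om(Ty,y')=\eta(y+y')-\eta(y)-\eta(y'),$$
and we call $\eta$ {\it nondegenerate} if $T$ is invertible.

A function $f\in\cS$ is {\it cuspidal} (resp., {\it strongly cuspidal}) if the integral of $f(ug)$ over $[U_P]$
(resp., over $U_P(\si F)\bs U_P(\si\A)$) vanishes for all $g$ and all proper standard parabolic subgroups $P$, where $U_P$ is the
unipotent radical. We call $\eta\in\fg^*(F_0)$ {\it elliptic} if its restriction to the Lie algebra $\fu_P$ of $U_P$ is nonzero for every proper
parabolic subgroup $P$ over $F_0$.

\begin{lemma}\label{ell-lem}
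(i) The space of strongly cuspidal functions is the sum of the $\cS_\Om$ over the elliptic orbits $\Om$.

\noindent
(ii) A form $\eta$ is elliptic if and only if no nonzero $T$-stable subspace of $W_0$ is totally isotropic for both $\om$ and $\eta$.

\noindent
(iii) If $\eta$ is elliptic, then either it is nondegenerate, or $p=2$ and $\dim\ker T=2$.
For every $r$ there are nondegenerate elliptic forms, and for $p=2$ there are also degenerate ones.
\end{lemma}

\begin{proof}
(i) The integral in question is the sum of the $f_\eta(g)$ over the $\eta$ vanishing on $\fu_P$. It is identically zero
if and only if each of these terms is.

\noindent
(ii) It suffices to consider the stabilizer $P$ of an $\om$-isotropic subspace $D$. Then $\fu_P$ is spanned by the
tensors $y\ot y$ and $y\ot y'+y'\ot y$ with $y\in D$, $y'\in D^\perp$. So $\eta$ vanishes on $\fu_P$ exactly when
$\eta|_D=0$ and $TD\sub D$.

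\noindent
(iii) By (ii), $\eta$ has no nontrivial zeros on $\ker T$. For $p\ne2$ this forces $\ker T=0$. For $p=2$ the restriction
of $\eta$ to $\ker T$ is injective and Frobenius-semilinear, so $\dim\ker T\le[F_0:F_0^2]=2$. This dimension is even, since
the polarization of $\eta$ is alternating.

An orthogonal sum of $r$ anisotropic binary forms whose operators $T$ have pairwise coprime characteristic
polynomials is elliptic, by (ii). We can take generic multiples of the norm form of a separable quadratic extension. For
$p=2$ we can replace one of them by $x^2+\la y^2$ with $\la\notin F_0^2$.
\end{proof}

\section{Weil representation for a curve over a finite ring}\label{Weil-sec}

\subsection{Heisenberg group}

A {\it quadratic module} is a finitely generated $F$-module $M$ with a quadratic form $Q:M\to F$ whose
polarization $B$ induces an isomorphism $M\simeq M^*$. We always assume that $M$ is free or $p\ne2$. So we can fix a bilinear form
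$\beta$ with $\beta(m,m)=Q(m)$, taking $\beta=B/2$ if $p\ne2$. We put $H=\rO(M)$ if $M$ is free, and $H=1$ otherwise.

On $\W=\Hom_F(W,M)$ consider the forms
\begin{align*}
\Xi(w,z)&=\sum_i\big(\beta(we_i,zf_i)-\beta(wf_i,ze_i)\big),\qquad q(w)=\sum_i\beta(wf_i,we_i),\\
[w,z]&=\Xi(w,z)-\Xi(z,w)=\sum_i\big(B(we_i,zf_i)-B(wf_i,ze_i)\big).
\end{align*}
The last one is perfect. The Heisenberg group is $\cH=\W(\A)\times\C^*$, with $\C^*$ discrete and with the product
$(w,\zeta)(z,\zeta')=(w+z,\zeta\zeta'\psi(\Xi(w,z)))$. The groups $G(\A)$ and $H(\A)$ act on it on the right:
$$(w,\zeta)^g=(wg,\zeta),\qquad(w,\zeta)^h=\big(h^{-1}w,\ \zeta\psi(q(w)-q(h^{-1}w))\big).$$
These are automorphisms, because $\Xi$ is $G$-invariant and
$\Xi(w,z)+q(w+z)-q(w)-q(z)=\sum B(we_i,zf_i)$ is $H$-invariant. The two actions commute, because
$q(w)-q(h^{-1}w)$ is the value of an alternating form on the $G$-invariant bivector $\sum we_i\wedge wf_i$.

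By the Stone--von Neumann theorem (see \cite{Weil} and \cite[Ch.\ 2]{MVW}), $\cH$ has a unique irreducible smooth representation $\cF=\cF_M$ on which
$\C^*$ acts by scalar multiplication. If $\Lambda\sub\W(\A)$ is a closed subgroup which is its own orthogonal
complement and on which $\psi\circ\Xi$ is trivial, then $\cF\simeq\ind_{\Lambda\times\C^*}^{\cH}\zeta$. In this model, evaluation at $1$ is the
unique $\Lambda$-invariant functional up to a scalar, by Lemma \ref{coinv-lem}. Taking $\Lambda=\W$ we get the
{\it lattice model} and the theta functional $\theta$. Taking $\Lambda=\{w: we_i=0\text{ for all }i\}$ we get the {\it Schr\"odinger model}
$\cS(M(\A)^r)$, in which $\theta$ is the summation over $M^r$.

\subsection{Reduction to the curve over the residue field}\label{model-sec}

Choose a submodule $L\sub M$ such that
$$\fm L^\perp\sub L\sub L^\perp,\qquad\beta(L,L^\perp)=\beta(L^\perp,L)=0.$$
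If $M$ is free we take $L=IM$, so that $L^\perp=JM$. If $p\ne2$, any maximal isotropic submodule will do, by the
proof of Lemma \ref{IJ-lem}. The form $\beta$ descends to a form $\si\beta^\circ$ on $M^\circ=L^\perp/L$, which makes
$M^\circ$ a nondegenerate quadratic space over $F_0$. Let $\W^\circ$, $\cH^\circ$, $\rho$, $\theta^\circ$ be the analogs of
$\W$, $\cH$, $\cF$, $\theta$ for $(M^\circ,\beta^\circ,\psi_0)$.

The dimension of $M^\circ$ has the same parity as the length of $M$. If it is odd, the construction below gives a
genuine representation of a metaplectic cover, and no functions on $[G]$. So {\it from now on all quadratic
modules are assumed to have even length}. This includes the free modules of even rank.

\begin{lemma}\label{class-lem}
The representation $\rho$ extends to a smooth representation of $\cH^\circ\rtimes(G\times\rO(M^\circ))(\A_0)$, and
$\theta^\circ$ is invariant under $(G\times\rO(M^\circ))(F_0)$.
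\end{lemma}

\begin{proof}
This is classical; we recall the argument in order to include $p=2$ (cf.\ \cite{Bl}).
The orthogonal group acts by linear substitutions in the Schr\"odinger model. For a completion $E$ of $F_0$, the
Stone--von Neumann theorem gives a topological central extension of $G(E)$ by the circle \cite{Weil}.
For $p\ne2$ it splits, since $\dim M^\circ$ is even (see \cite[Ch.\ 3]{MVW} and \cite{Ku}).

Let $p=2$. The square of our extension is the one attached to $M^\circ\oplus M^\circ$. It splits, because the diagonal
gives a $G(E)$-stable self-orthogonal subgroup on which $\Xi$ vanishes. By Moore's theorem \cite{Mo}, the group
of classes of such extensions is dual to a quotient of the group of roots of unity in $E$, which has odd order.
So our extension splits too.

The rest follows from the fact that $G(E)$, $G(F_0)$ and almost all the groups of local integral points of $G$ are
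perfect. Namely, the local splittings are unique, commute with the orthogonal group, and fix the standard vector at almost
all places. The group $G(F_0)$ acts on the line $\C\theta^\circ$ by a character, which must be trivial.
\end{proof}

Let $\cH^\sharp=\Hom(W,L^\perp)(\A)\times\C^*\sub\cH$. The projection $\cH^\sharp\to\cH^\circ$ is a homomorphism,
equivariant for $G(\A)\times H(\A)\to(G\times\rO(M^\circ))(\A_0)$, and we use it to view $\rho$ as a representation of
$\cH^\sharp\rtimes(G(\A)\times H(\A))$. By induction in stages from a Schr\"odinger model of $\rho$, we have
$\cF\simeq\ind_{\cH^\sharp}^{\cH}\rho$. Thus $\cF$ is the space of sections of an $l$-sheaf with stalk $\rho$ over $X(\A)$, where
$$X=\Hom_F(W,M/L^\perp).$$
For $w\in X$ put $\theta_w(\Phi)=\theta^\circ(\Phi(\tilde w,1))$. This does not depend on the lifting $\tilde w\in\W$ of $w$.
The locally finite sum $\sum_w\theta_w$ is nonzero and $\W$-invariant, so we may take it for $\theta$.

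\begin{prop}\label{Weil-prop}
The formula
$$(g\Phi)(y)=\rho(g)\Phi(y^g),\qquad g\in G(\A)\times H(\A),\ y\in\cH,$$
extends $\cF$ to a smooth representation of $\cH\rtimes(G(\A)\times H(\A))$. For $\ga\in G(F)$ and $h\in H(F)$ one has
\begin{equation}\label{theta-eq}
\theta_w(\ga h\Phi)=\theta_{h^{-1}w\ga}(\Phi),
\end{equation}
so $\theta$ is invariant under $G(F)\times H(F)$. The action of $G(\A)$ does not depend on $L$. For $r=1$, the matrix
$\mat1z01$ acts in the Schr\"odinger model as multiplication by $\psi(zQ(m))$.
\end{prop}

\begin{proof}
This is the representation compactly induced from $\cH^\sharp\rtimes(G(\A)\times H(\A))$, and
\eqref{theta-eq} follows from Lemma \ref{class-lem}. By Schur's lemma two extensions of $\cF$ to $G(\A)$ differ by a smooth
character, which is trivial since the groups $G(F_x)$ are perfect. For the same reason, in the Schr\"odinger
model an upper triangular $g$ acts by $\Phi(y)\mapsto\chi(g)\Phi(y^g)$, where $\chi$ is a character. This character is trivial on the
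unipotent matrices, which are locally commutators of triangular ones. This gives the last formula.
\end{proof}

We define the {\it theta series} of $M$ to be the locally constant functions on $[G]$ of the form
$$\kappa(\Phi)(g)=\theta(g\Phi),\qquad\Phi\in\cF_M.$$
They need not have compact support, but they can be paired with elements of $\cS$.

Suppose that $g\in G(\fm\A)\times H(\fm\A)$ fixes the image of $y\in\cH$ in $X(\A)$. Then $\rho(g)=1$, so
\begin{equation}\label{fiber-eq}
(g\Phi)(y)=\rho(\partial_y(g))\Phi(y),\qquad\partial_y(g):=y^gy^{-1}.
\end{equation}
As a map to $\cH^\circ$, $\partial_y$ is a homomorphism on the group of such $g$. For $y=(w,1)$ and any $g=1+Z\in G(\A)$ we have
\begin{equation}\label{partial-eq}
y^gy^{-1}=\big(wZ,\ \psi(-\Xi(wZ,w))\big).
\end{equation}

\begin{remark}\label{cover-rem}
A free quadratic module of rank $2$ is an \'etale quadratic $F$-algebra $K$ with a form $u\Nm_{K/F}$, $u\in F^*$.
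After clearing denominators, $K$ becomes the generic stalk of a finite flat double covering of $C$.
For the dual numbers and $r=1$ we have $I=J=\fm$ and $\rho=\C$, and our model is the one obtained in \cite{KP} by a partial
Fourier transform, with the twisting line bundles trivialized at the generic point.
\end{remark}

\section{Theta correspondence for $\Sp_{2r}$}

In this section $M=V$ is free, so $H=\rO(V)$ and $X=\Hom(W,V)\ot F/J$.

\subsection{Moment maps}

The Lie algebra $\fh$ of $H$ consists of the operators $Y$ for which $B(Y\cdot,\cdot)$ is alternating. So
$\fh^*=\bigwedge^2V$. The moment maps to $\fg^*$ and $\fh^*$ are
$$\mu(w)=Q\circ w,\qquad\mu'(w)=\sum_iwe_i\wedge wf_i .$$
The bivector $\mu'(w_0)$ has rank $2r$ if and only if $w_0:W_0\to V_0$ is injective. In this case we call $w$ {\it injective}.

\begin{lemma}\label{moment-lem}
The groups $G(I\A)$ and $H(I\A)$ act on the stalk of $\cF$ at $w\in X(\A)$ by the characters $\psi_{\mu(w)}$ and
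$\psi_{\mu'(w)}$.
\end{lemma}

\begin{proof}
Lift $w$ to $\W(\A)$ and use \eqref{fiber-eq}. For $Z\in I\fg(\A)$ the map $wZ$ takes values in $L(\A)$, so by \eqref{partial-eq} and
\eqref{pair-eq} the element $1+Z$ acts by $\psi(\lan\mu(w),Z\ran)$. Similarly, for $Y\in I\fh(\A)$ the element $1+Y$ acts by the value of $\psi$ at
\[q(w)-q(w-Yw)+\Xi(Yw,w)=\sum_iB(Ywe_i,wf_i)=\lan\mu'(w),Y\ran.\qedhere\]
\end{proof}

\begin{lemma}\label{fibers-lem}
(i) Let $w_0$ be injective. Then $\mu$ is smooth at $w_0$, and the subspaces $\fh_0w_0$ and $w_0\fg_0$ of
$\Hom(W_0,V_0)$ are orthogonal complements of each other for $[\cdot,\cdot]$.

\noindent
(ii) If $w_0$ is injective, every $\eta\in\fg^*(F/J)$ lifting $\mu(w_0)$ equals $\mu(w)$ for some $w\in X$ lifting $w_0$. Two
injective points of $X$ with the same image under $\mu$ are conjugate under $H(F/J)$.

\noindent
(iii) Let $\eta'\in\fh^*(F/J)$ have a reduction of rank $2r$, and suppose that the fiber of $\mu'$ over $\eta'$ in $X(\A)$ is
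nonempty. Then it contains a point $w\in X$, and $g\mapsto wg$ is a homeomorphism of $G(\A/J)$ onto this fiber, which
matches $G(F/J)$ with the rational points.
\end{lemma}

\begin{proof}
(i) The differential of $\mu$ at $w_0$ sends $z$ to the form $y\mapsto B(zy,w_0y)$. It is surjective, since
$B(zy,w_0y')$ is an arbitrary bilinear form on $W_0$. If $z$ is in the kernel, this bilinear form is alternating. Then there is
an alternating form $B(Y\cdot,\cdot)$ on $V_0$ with $B(Yw_0y,\cdot)=B(zy,\cdot)$, that is, $z=Yw_0$. So the kernel is $\fh_0w_0$.
On the other hand $[w_0Z,z]=\Xi(w_0Z,z)+\Xi(zZ,w_0)=-\lan d\mu(z),Z\ran$ for $Z\in\fg_0$, so the kernel is $(w_0\fg_0)^\perp$.

\noindent
(ii) The first assertion follows from smoothness. Modulo $\fm$, the second is Witt's extension theorem, which holds in any
characteristic when $B$ is nondegenerate. It lifts through the successive powers of $\fm$, since $H$ is smooth and
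$\ker d\mu=\fh_0w_0$.

\noindent
(iii) View bivectors as alternating maps from the dual module, so that $\mu'(z)=z\Pi z^t$. A nondegenerate alternating form over
a local ring has a symplectic basis, so there is a map $P:V\to W$ over $F/J$ with $P\eta'P^t=\Pi$. Put $w=\eta'P^t\Pi^{-1}$; then $Pw=1$.
If $z\Pi z^t=\eta'$, then $g=Pz$ preserves $\Pi$, so it lies in $G(\A/J)$. Moreover $zg^{-1}\Pi=z\Pi g^t=\eta'P^t$, that is, $z=wg$.
Hence $\mu'(w)=\eta'$, and $z\mapsto Pz$ is inverse to $g\mapsto wg$.
\end{proof}

\subsection{Image and kernel of the theta-lifting}\label{image-sec}

We apply \eqref{coinv-dec-eq} to the action of $H(\A)$ on $\cF$, with $\fa=I$. This gives
$$\cF_{H(JF)}=\bigoplus_{\eta'\in\fh^*(F/J)}(\cF_{\eta'})_{H(JF)}.$$
The following computation of the summands is the key step.

\begin{prop}\label{key-prop}
Let $w\in X$ be injective, and put $\eta=\mu(w)$, $\eta'=\mu'(w)$. Then the map
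$\kappa_w:\Phi\mapsto(g\mapsto\theta_w(g\Phi))$ induces an isomorphism of $G(\A)$-representations
$$(\cF_{\eta'})_{H(JF)}\xrightarrow{\ \sim\ }\cP_\eta .$$
\end{prop}

\begin{proof}
Fix a lifting $\tilde w\in\W$, and put $\partial=\partial_{(\tilde w,1)}$. This is a homomorphism from
$G(J\A)\times H(J\A)$ to $\cH^\circ$. By Lemmas \ref{coinv-lem} and \ref{moment-lem}, $\cF_{\eta'}$ is the space of sections over the
fiber of $\mu'$. By Lemma \ref{fibers-lem}(iii) this fiber is $G(J\A)\bs G(\A)$. Therefore, the map
$\Phi\mapsto(g\mapsto(g\Phi)(\tilde w,1))$ gives an isomorphism
$$\cF_{\eta'}\simeq\ind_{G(J\A)}^{G(\A)}(\rho\circ\partial).$$
By \eqref{fiber-eq}, an element $h\in H(JF)$ acts on the right-hand side by applying $\rho(\partial(h))$ to the values of functions.
Compact induction is exact and commutes with direct sums, so it remains to find the coinvariants of $\partial(H(JF))$ in $\rho$.

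Consider the subspaces
$$E=w_0\fg_0\ot_kJ/I,\qquad E'=\fh_0w_0\ot_kJ/I$$
of $\W^\circ=\Hom(W_0,V_0)\ot_kJ/I$. By Lemmas \ref{IJ-lem} and \ref{fibers-lem}(i), they are orthogonal complements of each other.
Since $H$ is smooth and $\psi$ is trivial on $F$, we have $\partial(H(JF))=E'\times\{1\}$.

Realize $\rho$ in the lattice model. Its vectors are functions $\varphi$ on $\cH^\circ$, which we view as sections of a line bundle over the compact group
$[\W^\circ]$, and $\theta^\circ(\varphi)=\varphi(1)$. A rational vector $z\in\W^\circ$ acts as multiplication by the
character $\psi_0([\cdot,z])$ of $[\W^\circ]$. The common kernel of these characters for $z\in E'$ is the closed subgroup $[E]$.
By Lemma \ref{coinv-lem}, the coinvariants $\rho_{E'}$ are the sections over $[E]$.

The map $Z\mapsto w_0Z$ is injective on $\fg_0$. So, by \eqref{partial-eq}, $\partial$ induces an isomorphism
$G(J\A)/G(I\A)\simeq E(\A_0)$ which matches the rational points. Furthermore, $\partial$ sends $G(JF)$ into
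$\W^\circ\times\{1\}$, and sends $G(I\A)$ into the center by the character $\psi_\eta$. Hence $\varphi\mapsto\varphi\circ\partial$ is an isomorphism
$$\rho_{E'}\simeq\ind_{G(JF)G(I\A)}^{G(J\A)}\psi_\eta .$$
Induction in stages now gives an isomorphism with $\cP_\eta$, and by construction it is $\kappa_w$.
\end{proof}

By Witt's theorem, the relation $\mu(w_0)\in\Om$, $\mu'(w_0)\in\Om'$, with $w_0$ injective, is a bijection between two sets of orbits:
the $G(F_0)$-orbits $\Om$ of forms which embed isometrically into $V_0$, and the $H(F_0)$-orbits $\Om'$ of bivectors of rank $2r$.
We say that such $\Om$ and $\Om'$ {\it correspond}.

\begin{theorem}\label{main-thm}
(i) If $\Om$ and $\Om'$ correspond, then $\kappa$ induces an isomorphism of $G(\A)$-representations
$\cF_{H(F),\Om'}\xrightarrow{\sim}\cS_\Om$.

\noindent
(ii) If $\Om$ is elliptic and does not embed into $V_0$, then $\cS_\Om$ is orthogonal to all theta series of $V$.

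\noindent
(iii) If $V$ has rank $2r$, and $\Om$ and $\Om'$ correspond, then $\Phi\mapsto(h\mapsto\theta(h\Phi))$ induces an isomorphism of $H(\A)$-representations
$\cF_{G(F),\Om}\xrightarrow{\sim}\cS([H])_{\Om'}$.
\end{theorem}

\begin{proof}
(i) Consider the $G(F/J)\times H(F/J)$-orbits of injective points $w\in X$ with $\mu(w_0)\in\Om$.
By Lemma \ref{fibers-lem}(ii), $\mu$ puts them in bijection with the $G(F/J)$-orbits of the $\eta$ with reduction in $\Om$.
By Lemma \ref{fibers-lem}(iii), $\mu'$ puts them in bijection with the $H(F/J)$-orbits of the $\eta'$ with reduction in $\Om'$
and $\cF_{\eta'}\ne0$. Choose a representative $w$ of each orbit, put $\eta=\mu(w)$, $\eta'=\mu'(w)$, and let
$\Ga_{\eta'}\sub H(F/J)$ be the stabilizer of $\eta'$. Then
$$\cF_{H(F),\Om'}=\bigoplus_w\big((\cF_{\eta'})_{H(JF)}\big)_{\Ga_{\eta'}},\qquad\cS_\Om=\bigoplus_w(\cP_\eta)_{\Ga_\eta},$$
the second equality being Lemma \ref{Poinc-lem}.

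By Lemma \ref{moment-lem}, the functional $\theta_z$ vanishes on the summand $\cF_{\eta'}$ of $\cF_{H(IF)}$ unless $\mu'(z)=\eta'$.
This means that $z=w\ga$ for a unique $\ga\in G(F/J)$. So on this summand \eqref{theta-eq} gives
$$\kappa(\Phi)(g)=\sum_{\ga\in G(F/J)}\kappa_w(\Phi)(\ga g).$$
For $h\in\Ga_{\eta'}$ we have $h^{-1}w=w\ga$ with $\ga\in\Ga_\eta$, and then
$\kappa_w(h\Phi)(g)=\kappa_w(\Phi)(\ga g)$. Every $\ga\in\Ga_\eta$ arises in this way, by Lemma \ref{fibers-lem}(ii).
Thus the isomorphism of Proposition \ref{key-prop} identifies the $\Ga_{\eta'}$-coinvariants with the $\Ga_\eta$-coinvariants.

\noindent
(ii) By Lemma \ref{moment-lem}, the Fourier coefficient of $\kappa(\Phi)$ at $\eta\in\fg^*(F_0)$ is the sum of the
$\theta_w(g\Phi)$ with $\mu(w_0)=\eta$. If $\mu(w_0)$ is elliptic, then $w_0$ is injective, by Lemma \ref{ell-lem}(ii).
So the coefficients at $\eta\in\Om$ vanish.

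\noindent
(iii) Now injective points $w$ are invertible. Hence $Y\mapsto Yw_0$ is injective on $\fh_0$, and the fiber of $\mu$ through $w$ in
$X(\A)$ is a free closed orbit of $H(\A/J)$. Every $\eta$ over $\Om$ has a rational preimage, by Lemma \ref{fibers-lem}(ii).
Every $\eta'$ over $\Om'$ has a rational preimage, unique up to $G(F/J)$, because it admits a symplectic basis.
Together with Lemmas \ref{moment-lem} and \ref{fibers-lem}(i), these are all the properties used above. So the proofs
of Proposition \ref{key-prop} and of (i) apply with $G$ and $H$ interchanged.
\end{proof}

For example, every quadratic form on $W_0$ embeds into the hyperbolic space $W_0\oplus W_0^*$. So every function in $\cS$ is a theta series of
the split form of rank $4r$. For strongly cuspidal functions we get the exact number of variables.

\begin{theorem}\label{scusp-thm}
Let $\Om$ be an elliptic orbit. Put $d=2r$ if $\Om$ is nondegenerate, which is always the case for $p\ne2$, and put
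$d=2r+2$ otherwise. Then there is a free quadratic module $V$ of rank $d$ such that every function in $\cS_\Om$ is a theta series of $V$.
The space $\cS_\Om$ is orthogonal to the theta series of all free modules of smaller rank.

In particular, all strongly cuspidal functions are sums of theta series of rank $2r$ if $p\ne2$, and of rank at most
$2r+2$ if $p=2$. Neither bound can be lowered.
\end{theorem}

\begin{proof}
Let $\eta\in\Om$. If $(W_0,\eta)$ is embedded into $V_0$, then $\ker T=W_0\cap W_0^\perp$, so $\dim V_0\ge2r+\dim\ker T$.
Equality is attained by adjoining to $W_0$ the dual of $\ker T$. Lift the resulting nondegenerate form to $F$, and apply
Theorem \ref{main-thm}(i),(ii) and Lemma \ref{ell-lem}.
\end{proof}

\begin{remark}
Let $r=1$ and $p=2$. The degenerate elliptic forms are multiples of the norm form of the inseparable quadratic extension $K_0/F_0$.
One might hope to obtain them from an inseparable double covering with generic stalk $K$. Over the dual numbers, however, the
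usual formulas do not define a representation. The polarization of $\Nm_{K/F}$ is either zero or descends to a perfect
pairing on $K_0$. In the latter case the matrices $\mat1{\eps z}01$ would act on $\cS(K_0\ot\A_0)$ as multiplications by
all the characters, because $\Nm:K_0\ot\A_0\to\A_0$ is an additive isomorphism. Their Fourier conjugates are all the translations.
These two families do not commute, whereas $G(\eps\A)$ is commutative.
\end{remark}

\subsection{Howe duality}\label{Howe-sec}

Let $V$ have rank $2r$. We denote by $\cA_G=\cA_G(V)$ the sum of the $\cS_\Om$ over the elliptic orbits $\Om$ of forms isometric to $V_0$,
and by $\cA_H$ the sum of the $\cS([H])_{\Om'}$ over the corresponding orbits.

\begin{lemma}\label{adm-lem}
The representations $\cA_G$ and $\cA_H$ are admissible. Hence they are direct sums of irreducible representations with finite multiplicities.
\end{lemma}

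\begin{proof}
Fix an open compact subgroup $\cK$ of $G(\A)$ (resp., of $H(\A)$). We show that the $\cK$-invariant functions in $\cA_G$ (resp., $\cA_H$) are supported in
a fixed compact set. Suppose that such a function does not vanish at a point with reduction $g$. Then one of its Fourier coefficients does not vanish there,
so the translate by $g$ of some $\eta\in\Om$ (resp., $\eta'\in\Om'$) lies in a compact set depending only on $\cK$.
Identify $W_0$ with $V_0$ by a preimage $w_0$ of $\eta$ (resp., $\eta'$). Up to sign, $T$ is the composition of the bivector $\Pi$ with $B$.
So in both cases $|\det g|=1$, and we have an elliptic rational form $Q$, with its operator $T$, such that $Q\circ g$ and $g^{-1}Tg$ lie in fixed compact sets.

Suppose that $g^{-1}y$ is sufficiently close to $0$ for a nonzero rational vector $y$. Then the elements $Q(T^iy)$ and
$B(T^iy,T^jy)$ of $F_0$, for $0\le i,j<2r$, are close to $0$ in $\A_0$, so they vanish. Hence $Q$ vanishes on the $T$-stable subspace
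spanned by the $T^iy$. So does $\om$, as $T$ is invertible. This contradicts Lemma \ref{ell-lem}(ii).

By Mahler's compactness criterion, it follows that $g=\ga g'$, with $\ga\in\GL_{2r}(F_0)$ and $g'$ in a fixed compact set.
Since $g$ preserves the form defining $G$ (resp., $H$), the pull-back of this form by $\ga$ is rational and bounded, so it belongs to a fixed finite set.
Thus $g$ stays in a compact set modulo $G(F_0)$ (resp., $H(F_0)$). Finally, the reduction maps on $[G]$ and $[H]$ are proper.
The second assertion holds because both representations have an invariant inner product.
\end{proof}

The {\it theta lift} of a subrepresentation $\tau\sub\cA_H$ is the span of the functions
\begin{equation}\label{lift-eq}
g\mapsto\int_{[H]}\theta(gh\Phi)\ov{f(h)}\,dh,\qquad\Phi\in\cF,\ f\in\tau.
\end{equation}

\begin{theorem}\label{Howe-thm}
The condition $\Hom_{G(\A)\times H(\A)}(\cF,\pi\ot\tau)\ne0$ defines a bijection between the isomorphism classes of irreducible constituents
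$\tau$ of $\cA_H$ and $\pi$ of $\cA_G$. For such a pair this space is one-dimensional, and $\pi$ and $\tau$ have the same
multiplicity. The theta lift of an irreducible subrepresentation $\tau\sub\cA_H$ is irreducible and isomorphic to $\pi$.

If $p\ne2$, the space of strongly cuspidal functions is $\bigoplus_V\cA_G(V)$, where $V$ runs through the isomorphism classes
of free quadratic modules of rank $2r$, and different summands have no constituents in common.
\end{theorem}

\begin{proof}
The map $\Phi\ot\ov f\mapsto\int_{[H]}\ov{f(h)}\,h\Phi\,dh$ is an isomorphism
$(\cF\ot\ov{\cS([H])})_{H(\A)}\simeq\cF_{H(F)}$ by Frobenius reciprocity, and it respects the decompositions by orbits. So Theorem \ref{main-thm}(i) says that
\eqref{lift-eq} is an isomorphism $(\cF\ot\ov{\cA_H})_{H(\A)}\simeq\cA_G$. In the same way Theorem \ref{main-thm}(iii) gives
$(\cF\ot\ov{\cA_G})_{G(\A)}\simeq\cA_H$.

Write $m(\pi)$, $m(\tau)$ for the multiplicities, and put $a(\pi,\tau)=\dim\Hom_{G(\A)\times H(\A)}(\cF,\pi\ot\tau)$.
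By Lemma \ref{adm-lem}, the two isomorphisms give
$$m(\pi)=\sum_\tau a(\pi,\tau)m(\tau),\qquad m(\tau)=\sum_\pi a(\pi,\tau)m(\pi),$$
where all multiplicities are finite. If $\pi$ and $\tau$ are constituents with $a=a(\pi,\tau)>0$, then
$m(\pi)\ge a\,m(\tau)\ge a^2m(\pi)$. Hence $a=1$, $m(\pi)=m(\tau)$, and each of the two sums has exactly one nonzero term. This gives the bijection.
The theta lift of $\tau\sub\cA_H$ is the direct summand $(\cF\ot\ov\tau)_{H(\A)}$ of $\cA_G$, in which any $\pi'$ has multiplicity $a(\pi',\tau)$.
So it is isomorphic to $\pi$.

Let $p\ne2$. By Hensel's lemma $V$ is determined by $V_0$, so the decomposition follows from Lemma \ref{ell-lem}.
If $\cA_G(V)$ and $\cA_G(V')$ have a common constituent, then $\cF_V$ has a nonzero quotient on which $G(\si\A)$ acts by $\psi_\eta$, for a
form $\eta$ isometric to $V'_0$. By Lemmas \ref{coinv-lem} and \ref{moment-lem}, $V_0$ represents $\eta$ over $\A_0$.
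So $V_0\simeq V_0'$ by the Hasse--Minkowski theorem.
\end{proof}

\begin{cor}\label{SL2-cor}
Let $G=\SL_2$ and $p\ne2$. Consider the triples $(K,u,\chi)$, where $K$ is an \'etale quadratic $F$-algebra with $K_0$ a field,
$u\in F^*/\Nm(K^*)$, and $\chi$ is a character of $[K^1]$ which is nontrivial on $K^1(\si\A)$; here $K^1$ is the norm one torus.
Let $\Theta(K,u,\chi)$ be the space of functions
$$g\mapsto\int_{[K^1]}\theta(gh\Phi)\ov{\chi(h)}\,dh,\qquad\Phi\in\cF_{(K,u\Nm)}.$$
Then the space of strongly cuspidal functions is the direct sum of the $\Theta(K,u,\chi)$, over the triples up to isomorphism and $\chi\sim\chi^{-1}$.
These representations are irreducible and pairwise non-isomorphic.
\end{cor}

\begin{proof}
Elliptic binary forms are the anisotropic ones. For $V=(K,u\Nm)$ the space $\cA_H$ is the direct sum of the representations
$\ind_{K^1(\A)}^{H(\A)}\chi$ over the pairs $\{\chi,\chi^{-1}\}$, and their theta lifts are the spaces $\Theta(K,u,\chi)$.
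The restriction of $\chi$ to $K^1(\si\A)$ is $\psi_{\eta'}$ for a nonzero rational $\eta'$, so $\chi_x\ne\chi_x^{-1}$ at every place $x$.
Hence the induced representation is a restricted tensor product of irreducible two-dimensional ones. It determines each $\chi_x$ up to
inversion, and the rationality of $\eta'$ forces the signs to agree at all places. Now apply Theorem \ref{Howe-thm}.
\end{proof}

\section{Cuspidal functions for $\SL_2$ and singular double coverings}\label{cusp-sec}

In this section $G=\SL_2$, $p\ne2$, and $\fm=(\eps)$ is principal. Let $n\ge2$ be the length of $A$, and take $\si=\eps^{n-1}$.
We write $v$ for the $\fm$-adic order on $F$ and on $F_x$, with $v(0)=n$. Put $s=\lfloor n/2\rfloor$ and $t=n-s$, so that
$J=\fm^s$ and $I=\fm^t$. The entries of $g\in G$ are denoted by $\mat abcd$, and $U$, $U^-$ are the upper and lower unipotent subgroups.

For $\de\in F$ let $\lan\de\ran$ be the module $F/\fm^{n-v(\de)}$ with the form $\de x^2$. Every quadratic module is an orthogonal sum of such modules.
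We call it {\it binary} (resp., {\it ternary}) if there are at most two (resp., three) summands. The binary modules are the quotients of
the algebras $K=F[\sqrt D]$ by the radicals of the forms $u\Nm_{K/F}$, for $u,D\in F$. So binary theta series are the theta lifts from arbitrary
finite flat double coverings of $C$. If $D\in\fm F$, the special fiber of the covering is not reduced.

Let $\cC$ be the space of {\it new} cuspidal functions, that is, of cuspidal functions in $\bigoplus_{\Om\ne0}\cS_\Om$.

\subsection{Poincar\'e series for nilpotent orbits}

For $1\le j\le n-1$ put $s_j=\lfloor(n-j)/2\rfloor$ and $t_j=n-j-s_j$, so that $1\le t_j\le s$. Let $R_j\sub G$ be the subgroup given by
$$a-1\in\fm^s,\qquad b\in\fm^t,\qquad c\in\fm^{s_j}.$$
The quotient $[R_j]$ is compact. For $u\in F^*$ and $\de\in\fm^jF$, the formula
$$\psi_{u,\de}(g)=\psi(ub-\de c)$$
defines a character of $R_j(\A)$ trivial on $R_j(F)$, because $s+t=n$ and $j+s+s_j\ge n$.
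Let $\cQ_j(u,\de)\sub\cS$ be the space of Poincar\'e series
$$\sum_{\ga\in R_j(F)\bs G(F)}\phi(\ga g),\qquad\phi\in\ind_{R_j(\A)}^{G(\A)}\psi_{u,\de}.$$
It lies in $\cS_\Om$ for the orbit $\Om$ of the rank one form $u_0x^2$. By unfolding, a function $f$ on $[G]$ is orthogonal to $\cQ_j(u,\de)$
if and only if its coefficient $\int_{[R_j]}f(hg)\psi_{u,\de}(h)^{-1}dh$ vanishes for all $g$. In particular, $\cQ_j(u,\de)\ne0$.

\begin{lemma}\label{types-lem}
The sum of the $\cS_\Om$ over the forms of rank one is spanned by the spaces $\cQ_j(u,\de)$ with $v(\de)=j$, and the spaces $\cQ_{n-1}(u,0)$.
\end{lemma}

\begin{proof}
Let $S'\sub S$ be two of the groups below, with $S'$ normal and $S/S'$ a vector group, and let $\chi$ be a character of $S(\A)$ trivial on $S(F)$.
Then Poincar\'e series for $(S',\chi)$ are sums of Poincar\'e series for the pairs $(S,\chi\nu)$, where $\nu$ is a character of $[S/S']$. Indeed,
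$\ind_{S(F)S'(\A)}^{G(\A)}\chi=\bigoplus_\nu\ind_{S(\A)}^{G(\A)}\chi\nu$.

By Lemma \ref{Poinc-lem}, our space is spanned by Poincar\'e series for the pairs $(G(\fm^t\A),\psi_\eta)$ with $\eta_0$ of rank one.
Conjugating by $G(F)$, we may assume that $\eta=ux^2+\de y^2$ with $\de\in\fm F$. Then $\psi_\eta$ extends to the character $\psi_{u,\de}$ of $R_1(\A)$.
The quotient of $R_1$ by the congruence subgroup has coordinates $c\in\fm^{t-1}/\fm^t$ and $a-1\in\fm^s/\fm^t$. So the other extensions are
$$\psi\big(ub-\de'c-\la(a-d)/2\big),\qquad\de'-\de,\ \la\in\fm^sF,$$
with $\la=0$ if $n$ is even. This character corresponds to the form $ux^2+\la xy+\de'y^2$. For odd $n$ we remove $\la$ by
conjugating with $\mat1{-\la/2u}01$, which normalizes $R_1$. Thus the spaces $\cQ_1(u,\de)$ with $\de\in\fm F$ span.

If $j\le n-2$ and $v(\de)>j$, we pass from $R_j$ to $R_{j+1}$. The quotient has the coordinate $c\in\fm^{s_{j+1}}/\fm^{s_j}$, so
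$\cQ_j(u,\de)$ lies in the sum of the $\cQ_{j+1}(u,\de')$ with $\de'\equiv\de$ modulo $\fm^{n-s_j}$. Note that $n-s_j\ge j+1$.
The process stops when $v(\de)=j$ or $j=n-1$.
\end{proof}

For $1\le j\le n-1$ let $\cC_j$ be the sum of the $\cQ_j(u,\de)$ such that $v(\de)=j$ and $-u\de$ is not a square in $F$.
The last condition is automatic for odd $j$. Let $\cC_0$ be the space of strongly cuspidal functions.

\begin{lemma}\label{cusp-lem}
Each $\cC_j$ is a nonzero subspace of $\cC$.
\end{lemma}

\begin{proof}
Only the cuspidality for $j\ge1$ needs a proof. Unfolding the constant term, we see that it suffices to show that for each $\ga\in G(F)$ the character $\psi_{u,\de}$ is nontrivial on
$R_j(\A)\cap\ga U(\A)\ga^{-1}$. If $(x,y)$ is the first column of $\ga$, then $\ga U\ga^{-1}$ consists of the matrices
$1+z\mat{-xy}{x^2}{-y^2}{xy}$. On those lying in $R_j$ the character equals $\psi(z\xi)$, where $\xi=ux^2+\de y^2$.
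One of $x,y$ is a unit and $-u\de$ is not a square, so $e:=v(\xi)=\min(2v(x),j)$. For $z\in\fm^{n-1-e}\A$ we have
$$zx^2\in\fm^{n-1}\A\sub\fm^t\A,\qquad zy^2\in\fm^{n-1-j}\A\sub\fm^{s_j}\A,\qquad zxy\in\fm^s\A,$$
the last because $n-1-e+v(x)\ge n-1-e/2\ge(n-1)/2$. So these matrices lie in $R_j(\A)$, and $\psi(z\xi)$ is nontrivial on them.
\end{proof}

\subsection{Poincar\'e series as theta series}

\begin{prop}\label{sing-prop}
Let $u\in F^*$ and $v(\de)=j$, where $1\le j\le n-1$. Put $M=\lan u\ran\oplus M'$, where $M'=\lan\de\ran$ if $j$ is even, and
$M'=\lan\de\ran\oplus\lan\si\ran$ if $j$ is odd. Then every function in $\cQ_j(u,\de)$ is a theta series of $M$.
\end{prop}

\begin{proof}
The module $M$ has even length. Write $R=R_j$, and let $m_1$, $m_2$ be the generators of $\lan u\ran$ and $\lan\de\ran$.
Put $L'=\fm^{t_j}m_2F$, and let $N$ be its orthogonal complement in $M'$. Thus $M'/N=(F/\fm^{s_j})m_2$ and $\fm^sN=0$.
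We use the model of Sec.\ \ref{model-sec} for $L=\fm^tm_1F\oplus L'$, with $L^\perp=\fm^sm_1F\oplus N$.
Write $w\in\W$ as the pair $(w',w'')=(we_1,wf_1)$. The coefficients of $m_1$ in $w'$ and $w''$ form a row vector
$x(w)\in(F/\fm^s)^2$. It depends only on the image of $w$ in $X$, and $x(wg)=x(w)g$. Let $Y\sub G$ be the stabilizer of $(1,0)\in(F/\fm^s)^2$.
We use the same notation for adelic points, and for points of $\cH$.

\medskip\noindent
{\it Step 1: a scalar model.}
Put $\bL=\{w: w'\in L^\perp,\ w''\in L\}$. It is stable under the group $\cI\supset Y(\A)$ of adelic matrices with $b\in\fm\A$.
Realize $\rho$ in the Schr\"odinger model attached to the image of $\bL$. Then $\cF$ becomes the space of sections of a line bundle over $(\W/\bL)(\A)$, and
$\theta(\Phi)=\sum_{w\in\W/\bL}\Phi(w,1)$. As in Proposition \ref{Weil-prop}, $g\in\cI$ acts by
$\Phi(y)\mapsto\chi(g)\Phi(y^g)$, for a character $\chi$ which is trivial when $g_0$ is unipotent, in particular on $Y(\A)$.

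Let $w_*=(m_1,m_2)$. The point $w_*g=(am_1+cm_2,\ bm_1+dm_2)$ of $\W/\bL$ records $a,b,c,d$ modulo
$\fm^s,\fm^t,\fm^{s_j},\fm^{t_j}$, respectively. So the stabilizer of $w_*$ in $\cI$ is $R(\A)$. The orbit $w_*Y(\A)$ is the closed subset
\begin{equation}\label{orbit-eq}
x(w)=(1,0),\qquad\text{the $M'$-component of $w''$ is $m_2$ modulo }L'.
\end{equation}
It is homeomorphic to $R(\A)\bs Y(\A)$, with the coordinates $b$ and $c$, and its rational points form $R(F)\bs Y(F)$.
Put $\la(\Phi)=\Phi(w_*,1)$. By \eqref{partial-eq}, $\la(g\Phi)=\psi_{u,\de}(g)\la(\Phi)$ for $g\in R(\A)$.

\medskip\noindent
{\it Step 2: the map $\Phi\mapsto(g\mapsto\la(g\Phi))$ is a surjection onto $\ind_{R(\A)}^{G(\A)}\psi_{u,\de}$.}
First we check that the support is compact modulo $R(\A)$. By the Iwasawa decomposition over $\A_0$, the quotient $\cI\bs G(\A)$ is compact.
As $\Phi$ is smooth, it suffices to consider $g\in\cI$ with $w_*g$ in a compact set. Then $a_0$ and $d_0=a_0^{-1}$ are bounded, so $a_0$ lies in a compact set of ideles.
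Choose bounded adeles $\tilde a,\tilde b,\tilde c$ congruent to $a,b,c$ modulo $\fm^s,\fm^t,\fm^{s_j}$, and put $\tilde d=(1+\tilde b\tilde c)/\tilde a$.
Then $\tilde d$ is bounded, and $\tilde d\equiv d$ modulo $\fm^{t_j}$ because $t_j\le\min(s,s_j+1)$. The resulting bounded matrix lies in the coset $R(\A)g$.

View the target as the space of sections of an equivariant $l$-sheaf over $Y(\A)\bs G(\A)$. The image is $G(\A)$-stable. It surjects onto the stalk
$\ind_{R(\A)}^{Y(\A)}\psi_{u,\de}$ at the base point, since the orbit \eqref{orbit-eq} is closed.
Multiplying $\Phi$ by a locally constant function of $x(y)$ multiplies $\la(g\Phi)$ by the same function of $(1,0)g$.
The map $g\mapsto(1,0)g$ embeds every compact subset of $Y(\A)\bs G(\A)$ into $(\A/\fm^s)^2$. Hence the image is stable under multiplication by all
locally constant functions on $Y(\A)\bs G(\A)$. Having full stalks, it is the whole space.

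\medskip\noindent
{\it Step 3: isolating one orbit in the theta series.}
For $z\in N(\A)$ and $x=(x_1,x_2)\in(\A/\fm^s)^2$ put $z\ot x=(x_1z,x_2z)\in\W(\A)$; this makes sense since $\fm^sN=0$. Define
$$(T_z\Phi)(y)=\Phi\big(y\cdot(z\ot x(y),1)\big).$$
As $\Xi(z\ot x,z'\ot x)=0$, this is a smooth action of $N(\A)$ on $\cF$. It commutes with $G(\A)$ and preserves the stalks over $X(\A)$.
Each $\theta_w$ is invariant under $T_z$ for $z\in N$. Consider the character $\nu(z)=\psi(-B(m_2,z))$ of $[N]$, and put
$$\theta^\nu(\Phi)=\int_{[N]}\theta(T_z\Phi)\nu(z)^{-1}dz,$$
with total volume $1$. Define $\theta_w^\nu$ in the same way. The function $g\mapsto\theta^\nu(g\Phi)$ is a finite linear combination of the $\kappa(T_z\Phi)$, so it is a theta series.

If $x(w)\equiv0$ modulo $\fm$, then the subgroup $\eps^{n-j-1}m_2\A\sub N(\A)$ acts trivially on the stalk at $w$. But $\nu$ is nontrivial on this subgroup, so $\theta^\nu_w=0$.
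The remaining vectors $x(w)$ form one $G(F)$-orbit, that of $(1,0)$. At a point $w\in\W/\bL$ with $x(w)=(1,0)$ we have $z\ot x=(z,0)\in\bL(\A)$,
so $T_z$ acts as multiplication by $\psi([w,(z,0)])=\psi(-B(w'',z))$. This character equals $\nu$ exactly when $w$ satisfies \eqref{orbit-eq}. Therefore
$$\theta^\nu(g\Phi)=\sum_{\ga\in R(F)\bs G(F)}\la(\ga g\Phi).$$
By Step 2, every element of $\cQ_j(u,\de)$ has this form.
\end{proof}

\subsection{The span of binary theta series}

A binary module of even length has the form
\begin{equation}\label{binary-eq}
M=\lan\eps^iu_1\ran\oplus\lan\eps^{i+2l}u_2\ran,\qquad u_1,u_2\in F^*,\quad i+2l\le n.
\end{equation}
We call it {\it split} if $-u_1u_2$ is a square. For $1\le e\le e'\le e+1$ let $Y_{e,e'}\sub G$ be the subgroup given by $a-1\in\fm^e$, $b\in\fm^{e'}$.

\begin{lemma}\label{split-lem}
(i) Let $f\in\cS$ be cuspidal, and let $\nu$ be a character of $Y_{e,e'}(\A)$ trivial on $Y_{e,e'}(F)$ and on $U^-(\A)$. Then
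$\int_{[Y_{e,e'}]}f(hg)\nu(h)^{-1}dh=0$ for all $g$.

\noindent
(ii) The theta series of a split binary module are orthogonal to $\cC$.
\end{lemma}

\begin{proof}
(i) Integrate in stages along the chain
$$U^-=Y_{n,n}\sub Y_{n-1,n}\sub Y_{n-1,n-1}\sub\dots\sub Y_{e,e'}.$$
Each group is normal in the next one, with quotient $\A_0$ and with rational points mapping onto $F_0$. The innermost integral is a constant term of $f$.

\noindent
(ii) We may assume that $u_2=-u_1$. The vector $(\eps^l,1)$ is isotropic and generates a submodule $L$ of length $n-i-l$. So $L=L^\perp$, and $M/L$ is cyclic.
In the model attached to $L$ we have $\rho=\C$ and $(g\Phi)(y)=\Phi(y^g)$. Split $\kappa(\Phi)$ according to the $G(F)$-orbits of $w\in X$.
The orbit $w=0$ contributes a constant, which is orthogonal to new functions. Any other orbit contains a point $w=(w',0)$, and its stabilizer is some $Y_{e,e}$.
The group $Y_{e,e}(\A)$ acts on $\theta_w$ by a character trivial on the rational points. This character is also trivial on $U^-(\A)$, which fixes a lifting $(\tilde w',0)$.
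So, by unfolding and (i), this orbit contributes a function orthogonal to all cuspidal functions.
\end{proof}

Let $\cC^{\rm ev}$ and $\cC^{\rm odd}$ be the sums of the $\cC_j$ over the even and the odd $j$ with $0\le j\le n-1$.

\begin{theorem}\label{cusp-thm}
Assume that $G=\SL_2$, $p\ne2$, and $A$ is principal of length $n\ge2$.

\noindent
(i) There is an orthogonal decomposition $\cC=\cC^{\rm ev}\oplus\cC^{\rm odd}$, and both summands are nonzero.

\noindent
(ii) Every function in $\cC^{\rm ev}$ is a sum of binary theta series, while $\cC^{\rm odd}$ is orthogonal to all binary theta series.
Thus a new cuspidal function comes from double coverings if and only if it lies in $\cC^{\rm ev}$.

\noindent
(iii) Every cuspidal function orthogonal to the functions pulled back from $G(F_0)\bs G(\A_0)$ is a sum of ternary theta series.
\end{theorem}

\begin{proof}
We start with (ii). The first assertion follows from Theorem \ref{scusp-thm} for $j=0$, and from Proposition \ref{sing-prop} for even $j>0$.
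Now let $j=v(\de)<n$ be odd, and let $M$ be as in \eqref{binary-eq}. If $M$ is split, we apply Lemmas \ref{cusp-lem} and \ref{split-lem}(ii).
Otherwise, choose a place $x$ at which the reduction of $-u_1u_2$ is not a square. Then all nonzero values of $Q$ on $M\ot F_x$ have order congruent to $i$ modulo $2$.

Suppose that a theta series of $M$ is not orthogonal to $\cQ_j(u,\de)$. Then $\cF_M$ has a nonzero functional on which $R_j(\A)$ acts by $\psi_{u,\de}$.
Restrict it to the matrices $\mat1z01$ with $z\in\fm^{n-1}\A$. By Lemma \ref{coinv-lem} and the last formula of Proposition \ref{Weil-prop}, the form $Q$ takes
on $M(\A)$ a value congruent to $u$ modulo $\fm$. Restrict it also to the matrices $\mat10{-z}1$ with $z\in\fm^{n-1-j}\A$, which are conjugate to $\mat1z01$ by the Weyl element.
We find that $Q$ takes a value congruent to $\de$ modulo $\fm^{j+1}$. At the place $x$ these two values have orders $0$ and $j$, which is a contradiction.

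\medskip\noindent
(i) The orthogonality follows from (ii), and the nonvanishing from Lemma \ref{cusp-lem}. A nonzero binary form over $F_0$ is anisotropic, hyperbolic, or of rank one.
So by Lemma \ref{types-lem} any $f\in\cC$ can be written as $f_1+f_2$, where $f_1\in\sum\cC_j$ and $f_2$ lies in the sum of the following spaces:
\begin{itemize}
\item $\cS_\Om$ with $\Om$ hyperbolic;
\item $\cQ_j(u,\de)$ with $v(\de)=j$ and $-u\de$ a square;
\item $\cQ_{n-1}(u,0)$.
\end{itemize}
Spaces of the first two kinds consist of theta series of split binary modules, by Theorem \ref{main-thm} and Proposition \ref{sing-prop}. So they are orthogonal to $\cC$ by
Lemma \ref{split-lem}(ii). Spaces of the third kind are orthogonal to $\cC$ by Lemma \ref{split-lem}(i), since $R_{n-1}=Y_{s,t}$.
But $f_2=f-f_1$ lies in $\cC$, so $f_2=0$.

\medskip\noindent
(iii) For new functions this follows from (i), (ii) and Proposition \ref{sing-prop}. The component of a cuspidal function in $\cS_{\{0\}}$ is again cuspidal, by
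Lemma \ref{split-lem}(i) for $Y_{n-1,n-1}$, and it is pulled back from the curve over $A/\fm^{n-1}$. A quadratic module for that curve becomes one for $C$ when its form is multiplied by $\eps$.
It has the same theta series, provided that we use the character $\psi(\eps\,\cdot)$ for the smaller curve. So the assertion follows by induction on $n$.
\end{proof}

For $n=2$ we have $\cC^{\rm ev}=\cC_0$, in agreement with \cite[Rem.\ 4.21]{KP}. For $n\ge3$, the space $\cC_2$ consists of theta lifts from
double coverings which are cuspidal but not strongly cuspidal.

\begin{thebibliography}{99}

\bibitem{BZ} I.~N.~Bernstein, A.~V.~Zelevinsky, {\it Representations of the group $GL(n,F)$, where $F$ is a local non-Archimedean field},
Russian Math. Surveys 31 (1976), no.~3, 1--68.

\bibitem{Bl} L.~Blasco, {\it Paires duales r\'eductives en caract\'eristique deux}, Th\`eses d'Orsay 282, 1991.

\bibitem{BK} A.~Braverman, D.~Kazhdan, {\it An analogue of irreducible cuspidal representations for the group $PGL(2)$ over a two-dimensional local field},
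arXiv:2604.11735.

\bibitem{BKP} A.~Braverman, D.~Kazhdan, A.~Polishchuk, {\it Automorphic functions for nilpotent extensions of curves over finite fields}, arXiv:2303.16259.

\bibitem{BKPW} A.~Braverman, D.~Kazhdan, A.~Polishchuk, K.~F.~Wong, {\it Hecke operators for curves over non-archimedean local fields and related finite rings},
arXiv:2305.09595.

\bibitem{CMS} G.~Cliff, D.~McNeilly, F.~Szechtman, {\it Weil representations of symplectic groups over rings}, J. London Math. Soc. 62 (2000), 423--436.

\bibitem{GZ} H.~Garland, Y.~Zhu, {\it On the Siegel--Weil theorem for loop groups, I}, Duke Math. J. 157 (2011), 283--336.

\bibitem{KP} D.~Kazhdan, A.~Polishchuk, {\it Analog of theta-lifting for a curve over dual numbers over a finite field}, arXiv:2506.19036.

\bibitem{Kl} H.~D.~Kloosterman, {\it The behaviour of general theta functions under the modular group and the characters of binary modular congruence groups, I, II},
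Ann. of Math. 47 (1946), 317--447.

\bibitem{Ku} S.~Kudla, {\it Splitting metaplectic covers of dual reductive pairs}, Israel J. Math. 87 (1994), 361--401.

\bibitem{LZ} D.~Liu, Y.~Zhu, {\it Theta lifting for loop groups}, arXiv:1808.05005.

\bibitem{LM} H.~Y.~Loke, J.-J.~Ma, {\it Local theta correspondences between supercuspidal representations}, arXiv:1512.01797.

\bibitem{MVW} C.~M{\oe}glin, M.-F.~Vign\'eras, J.-L.~Waldspurger, {\it Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math. 1291, Springer, 1987.

\bibitem{Mo} C.~C.~Moore, {\it Group extensions of $p$-adic and adelic linear groups}, Publ. Math. IHES 35 (1968).

\bibitem{NW} A.~Nobs, J.~Wolfart, {\it Die irreduziblen Darstellungen der Gruppen $SL_2(\mathbb Z_p)$, insbesondere $SL_2(\mathbb Z_2)$, II},
Comment. Math. Helv. 51 (1976), 491--526.

\bibitem{Sh} J.~Shalika, {\it Representation of the two by two unimodular group over local fields}, in: Contributions to automorphic forms, geometry, and number theory,
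Johns Hopkins Univ. Press, 2004, 1--38.

\bibitem{Ta} S.~Tanaka, {\it Irreducible representations of the binary modular congruence groups mod $p^\lambda$}, J. Math. Kyoto Univ. 7 (1967), 123--132.

\bibitem{Weil} A.~Weil, {\it Sur certains groupes d'op\'erateurs unitaires}, Acta Math. 111 (1964), 143--211.

\bibitem{Wong} K.~F.~Wong, {\it Automorphic functions for square-zero extensions of curves over finite fields}, arXiv:2608.02514.

\end{thebibliography}

\end{document}
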